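\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Emb}{Emb}
\newcommand{\str}[1]{\mathbf{#1}}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\Nod}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathcal T}
\newcommand{\dn}{\mathord{\downarrow}}

\begin{document}

\title[Homogeneous metric spaces and amenability]{Homogeneous metric spaces with finitely many distances have amenable isometry groups}
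\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the isometry group of every countable homogeneous metric space with finitely many distances is amenable. Equivalently, the finite subspaces of such a space have the convex Ramsey property. The same holds for every homogeneous structure in a finite binary language which does not have the strict order property. Earlier results of this kind treat explicitly described families. Our proof uses no classification and makes no assumption on the forbidden substructures or on the definable equivalences.
\end{abstract}
\maketitle

\section{Introduction}
A countable relational structure is \emph{homogeneous} if every isomorphism between two of its finite substructures extends to an automorphism. We regard a metric space as a structure with one binary relation for each distance. Many homogeneous spaces arise from Conant's \emph{distance monoids}~\cite{Conant}, that is, from linearly and positively ordered commutative monoids, and their combinatorics is well understood:

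\begin{theorem}[Hubi\v cka, Kone\v cn\'y, Ne\v set\v ril~\cite{HKN}]\label{thm:HKN}
Convexly ordered finite metric spaces over any distance monoid form a Ramsey class.
\end{theorem}

For semi-archimedean monoids Conant~\cite{Conant} proved the extension property for partial automorphisms (EPPA), generalising a theorem of Solecki~\cite{Solecki}. Ramsey expansions or EPPA have also been obtained for $\Lambda$-ultrametric spaces~\cite{Braunfeld}, for many semigroup-valued spaces~\cite{Konecny} and for Cherlin's metrically homogeneous graphs of finite diameter~\cite{Aranda}. In each case one starts from a description of the class and from an explicit procedure which fills in missing distances.

Behind this work is the question of how much follows from homogeneity alone. Bodirsky, Pinsker and Tsankov~\cite{BPT} asked whether every homogeneous structure in a finite relational language has a homogeneous Ramsey expansion in such a language; see also~\cite{HK}. After counterexamples among $\omega$-categorical structures~\cite{EHN,BHJN}, a negative answer has recently been given in~\cite{Counter}. In this paper we prove a positive result which applies to \emph{all} homogeneous metric spaces with finitely many distances. These spaces have not been classified, and we have no description of their forbidden subspaces to start from.

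The property we establish is the following averaged form of the Ramsey property. We write $\Emb(\str A,\str B)$ for the set of embeddings of $\str A$ into $\str B$.

\begin{definition}[Moore~\cite{Moore}]
A class $\mathcal K$ of finite structures has the \emph{convex Ramsey property} if for all $\str A,\str B\in\mathcal K$ and $\varepsilon>0$ there is $\str C\in\mathcal K$ as follows. For every $\chi\colon\Emb(\str A,\str C)\to\{0,1\}$ there is a probability measure $\mu$ on $\Emb(\str B,\str C)$ such that the numbers $\mu\{f:\chi(f\circ e)=1\}$, for $e\in\Emb(\str A,\str B)$, differ by at most $\varepsilon$.
\end{definition}

A topological group is \emph{amenable} if each of its continuous actions on a nonempty compact Hausdorff space preserves a regular probability measure. Automorphism groups carry the topology of pointwise convergence. The following is the counterpart of the Kechris--Pestov--Todor\v cevi\'c correspondence~\cite{KPT}.

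\begin{theorem}[Moore~\cite{Moore}]\label{thm:Moore}
The automorphism group of a homogeneous structure is amenable if and only if the class of its finite substructures has the convex Ramsey property.
\end{theorem}

Amenability follows from EPPA~\cite{KR}, and it can be decided when the Ramsey expansion is known explicitly~\cite{AKL,KS}. For example, Pawliuk and Soki\'c~\cite{PS} settled it for homogeneous directed graphs by going through Cherlin's catalogue. Our main result needs neither kind of information.

\begin{theorem}\label{thm:metric}
The isometry group of every countable homogeneous metric space with finitely many distances is amenable.
\end{theorem}

The triangle inequality plays no role, and the symmetry of distances enters only through the following condition. A language is \emph{binary} if it is relational and all arities are at most two.

\begin{definition}
A structure is \emph{order-free} if no quasi-order on its vertices which is definable with parameters has an infinite strictly increasing chain.
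\end{definition}

\begin{theorem}\label{thm:main}
Let $\str M$ be an order-free homogeneous structure in a finite binary language. Then the finite substructures of $\str M$ have the convex Ramsey property, and $\Aut(\str M)$ is amenable.
\end{theorem}

\begin{example}\label{ex:scope}\leavevmode
\begin{enumerate}
\item Suppose that all binary relations of $\str M$ are symmetric. An infinite chain contains two vertices with the same type over the parameters, and these can be exchanged by an automorphism fixing the parameters. So $\str M$ is order-free, and Theorem~\ref{thm:metric} follows from Theorem~\ref{thm:main}. This covers all homogeneous complete graphs with finitely many edge colours. In particular it covers every metrically homogeneous graph of finite diameter, without reference to Cherlin's conjectured list.
\item Structures without the strict order property are order-free. Among them are all simple structures, the generic tournament and Henson's directed graphs.
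\item The generic partial order is not order-free, and its automorphism group is not amenable~\cite{KS}.
\item The number of distances has to be finite. The tree of countably infinite valency with its path metric is homogeneous. Its orientations with out-degrees at most one form a compact space with no invariant measure, as such a measure would orient each edge each way with probability $1/2$.
\end{enumerate}
\end{example}

The proof has the following plan. A theorem of Otto glues copies of $\str B$ into a finite, symmetric and locally tree-like amalgam. The difficulty is to bring such an amalgam into $\str M$. As a substitute for the shortest path completion of~\cite{HKN}, we show that the type of a vertex over any finite configuration can be contracted to a canonical type by a bounded number of local moves. We use this to realise the minimal imaginary elements of the amalgam one at a time, and we finish by induction on rank.

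Sections~\ref{sec:prelim} and~\ref{sec:previous} contain the notation and the two results that we use without proof. In Section~\ref{sec:acl} we show that algebraic closure in a binary homogeneous structure is distributive. Section~\ref{sec:indep} treats configurations of independent vertices, and Section~\ref{sec:general} constructs the contraction for general configurations. Theorem~\ref{thm:main} is proved in Section~\ref{sec:amalgams}. Section~\ref{sec:conclusion} describes what remains open.

\section{Preliminaries}\label{sec:prelim}
Fix a countably infinite homogeneous structure $\str M$ in a finite binary language (Theorem~\ref{thm:main} is trivial for finite structures). It is $\omega$-categorical. We work in a sufficiently saturated and homogeneous elementary extension, with imaginary elements added. Elements of the home sort are \emph{vertices}, and a set or tuple of vertices is \emph{real}. Tuples are finite. The closures $\acl$ and $\dcl$ include imaginaries, and $AB$ stands for $A\cup B$.

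We write $a\equiv_A b$ if $a$ and $b$ have the same type over $A$, and then call them \emph{conjugate} over $A$. The \emph{strong type} over $A$ is the type over $\acl(A)$. A set is \emph{closed} if it is the algebraic closure of a finite set. By $\omega$-categoricity, a relation invariant over a finite set is definable over it. Moreover, in each sort a closed set has finitely many elements, and there are finitely many types over it.

The assumption on the language is used in the following form, which we call \emph{binarity}. For real tuples $a,b$ and real sets $A,B$,
\[
a\equiv_A b\ \text{ and }\ a\equiv_B b\quad\Longrightarrow\quad a\equiv_{AB}b.
\]
Order-freeness is used only through the next lemma.

\begin{lemma}\label{lem:cycle}
Let $\str M$ be order-free, let $C$ be finite and let $a\equiv_C b$ be vertices. Then there are vertices $b_0=a,\ b_1=b,\ b_2,\dots,b_m=a$ with $(b_i,b_{i+1})\equiv_C(a,b)$ for all $i<m$.
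\end{lemma}
\begin{proof}
Reachability along conjugates of $(a,b)$ over $C$ is a definable quasi-order. Suppose that $a$ is not reachable from $b$, and let $g$ be an automorphism over $C$ with $g(a)=b$. Then $a,g(a),g^2(a),\dots$ is strictly increasing.
\end{proof}

\section{Previous work --- rank and acyclic amalgams}\label{sec:previous}
Simon proved that binary homogeneous structures have finite rank in the sense of Cherlin and Hrushovski~\cite{CH}. We need the following properties of this rank, see~\cite[Sections~2 and~7]{Simon}.

\begin{theorem}[Simon~\cite{Simon}]\label{thm:rank}
Every tuple $a$ has a rank $\rk(a/C)\in\mathbb N$ over every set $C$. It is invariant under automorphisms, it does not increase as $C$ grows, and it satisfies the following.
\begin{enumerate}
\item $\rk(a/C)=0$ if and only if $a\in\acl(C)$, and $\rk(ab/C)=\rk(a/Cb)+\rk(b/C)$.
\item Write $a\ind_C B$ if $\rk(a/CB)=\rk(a/C)$. This independence relation is symmetric and transitive, and $a\ind_C b$ implies $\acl(Ca)\cap\acl(Cb)=\acl(C)$.
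\item \textup{(Extension.)} For all $a,B,C$ there is $a'\equiv_{\acl(C)}a$ with $a'\ind_C B$.
\item\label{rank:one} If $C$ is finite and $a\notin\acl(C)$, then there are a finite $W$ with $a\ind_C W$ and $c\in\acl(CWa)$ with $\rk(c/CW)=1$.
\end{enumerate}
\end{theorem}

Item~(\ref{rank:one}) comes from the definition of the rank. A set of rank $n\geq1$ has a finite cover which maps definably onto an infinite set with fibres of rank at least $n-1$. One takes for $W$ the parameters of these maps and for $c$ a non-algebraic point of the image, and applies additivity.

The \emph{graph} of a hypergraph joins two distinct points if they lie in a common hyperedge. The hypergraph is \emph{$g$-acyclic} if every clique of its graph lies in a hyperedge and the graph has no induced cycle of length between $4$ and $g$. The next theorem is the case of a single template in Otto's theorem on finite, fully symmetric, acyclic realisations of amalgamation patterns~\cite[Section~4.4]{Otto}. The groupoids on which it rests are constructed in~\cite{Otto2}.

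\begin{theorem}[Otto~\cite{Otto,Otto2}]\label{thm:Otto}
Let $p_1,\dots,p_m$ be partial injections of a finite set $S$ and let $g\in\mathbb N$. There are a finite set $X\supseteq S$ and permutations $\gamma_i\supseteq p_i$ of $X$, generating a group $\Gamma$, such that:
\begin{enumerate}
\item if $\gamma\in\Gamma$ and $S\cap\gamma^{-1}S\neq\emptyset$, then the restriction of $\gamma$ to $S\cap\gamma^{-1}S$ is a composition of the partial maps $p_i$ and $p_i^{-1}$;
\item the hypergraph $\{\gamma S:\gamma\in\Gamma\}$ is $g$-acyclic.
\end{enumerate}
\end{theorem}

\section{Algebraic closure}\label{sec:acl}
In~\cite{HKN} the definable equivalences are read off from the blocks of the monoid. Here we have to obtain their structure from binarity. Related results are Thomas's theorem on pseudoplanes~\cite{Thomas} and Koponen's analysis of the simple case~\cite{Koponen}. This section does not use order-freeness. Two tuples are \emph{interalgebraic} over $A$ if each is algebraic over $A$ and the other.

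\begin{lemma}\label{lem:trivial}
Let $C$ and $W$ be finite, and let $u$ and $v$ have rank one over $C$. If $u$ and $v$ are non-algebraic and interalgebraic over $CW$, then they are interalgebraic over $C$.
\end{lemma}
\begin{proof}
Suppose instead that $u\ind_C v$. By extension we may assume that $W$ is real and $C\subseteq\dcl(W)$. Choose a real tuple $y$ with $u\in\dcl(y)$ and $y\ind_{Cu}Wv$. Then $y$, $W$ and $v$ are pairwise independent over $C$.

Let $m$ exceed the number of types of pairs of tuples of the length of $y$. We construct conjugates $y_m,y_{m-1},\dots,y_0$ of $y$ over $C$ and real sets $\emptyset=Z_m\subseteq Z_{m-1}\subseteq\dots\subseteq Z_0$ with $y_j\ind_C Z_j$. We write $u_j$ for the element of $\dcl(y_j)$ corresponding to $u$.

Start with $y_m=y$. Given $y_j$ and $Z_j$, choose $(y_j,W_j,v_j)\equiv_C(y,W,v)$ independent from $Z_j$ over $C$. Let $(y_{j-1},W'_j)$ be a conjugate of $(y_j,W_j)$ over $CZ_jv_j$ which is independent from it over this set. Put $Z_{j-1}=Z_jW_jW_j'$. By transitivity $W_j\ind_{CZ_j}y_{j-1}W'_j$. Together with $y_{j-1}\ind_C Z_jW_j'$ this gives $y_{j-1}\ind_C Z_{j-1}$.

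By construction $u_{j-1}\notin\acl(CZ_ju_j)$. On the other hand, $u_{j-1}$ and $u_j$ are interalgebraic over $CZ_{j-1}$, both being interalgebraic with $v_j$. Hence $u_j$ and $u_m$ are interalgebraic over $CZ_j$ for every $j$. Also $y_i\equiv_{Z_j}y_j$ whenever $i<j$.

By the choice of $m$ there are $i<j<m$ with $y_i\equiv_{y_m}y_j$. Binarity gives $y_i\equiv_{Z_jy_m}y_j$, and $C\subseteq\dcl(Z_j)$. Therefore
\[u_i\in\acl(CZ_ju_m)\subseteq\acl(CZ_{i+1}u_{i+1}),\]
a contradiction.
\end{proof}

Applying the lemma to a minimal dependent set, we see that elements of rank one are independent as soon as no two of them are interalgebraic.

\begin{lemma}\label{lem:descend}
Let $C$ and $W$ be finite, $a\ind_C W$, and let $c\in\acl(CWa)$ have rank one over $CW$. Then $c$ is interalgebraic over $CW$ with an element of $\acl(Ca)$.
\end{lemma}
\begin{proof}
We work over $C$ and omit it from the notation. A \emph{flag} $\alpha=(W_\alpha,c_\alpha)$ is a conjugate of $(W,c)$. Write $\alpha\sim\beta$ if $c_\alpha$ and $c_\beta$ are non-algebraic and interalgebraic over $W_\alpha W_\beta$.

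Take $2\rk(a)+1$ conjugates $(W_i,c_i)$ of $(W,c)$ over $a$ which are independent over $a$. Then $a$ and the $W_i$ are independent. Over $\bigcup W_i$ each $c_i$ has rank one, and together they have rank at most $\rk(a)$. So three of them are interalgebraic over $\bigcup W_i$. By Lemma~\ref{lem:trivial} the corresponding flags $\alpha_0,\alpha_1,\alpha_2$ are pairwise related by $\sim$. We may assume that $\alpha_0=(W,c)$.

Write $\alpha\approx\beta$ if there is a flag $\gamma$ with $W_\gamma\ind\alpha\beta$ and $\alpha\sim\gamma\sim\beta$. The flag $\alpha_2$ shows that $\alpha_0\approx\alpha_1$ and that $\approx$ is reflexive. For transitivity, let $\gamma$ witness $\alpha\approx\beta$ and let $\gamma'$ witness $\beta\approx\delta$. By extension we may assume that $W_\gamma\ind\alpha\beta\delta$ and $W_{\gamma'}\ind\alpha\beta\delta\gamma$. Then $c_\gamma$ and $c_{\gamma'}$ are non-algebraic and interalgebraic over $W_\beta W_\gamma W_{\gamma'}$, so $\gamma\sim\gamma'$ by Lemma~\ref{lem:trivial}. The same argument over $W_\delta W_\gamma W_{\gamma'}$ gives $\gamma\sim\delta$. Thus $\gamma$ witnesses $\alpha\approx\delta$.

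So $\approx$ is a definable equivalence. Let $\hat c$ be the class of $\alpha_0$ and $\alpha_1$. These flags are independent over $a$, hence $\hat c\in\acl(a)$. If $\hat c$ were algebraic, there would be independent flags $\alpha\approx\beta$, with a witness $\gamma$. Then $c_\alpha$ and $c_\beta$ would be non-algebraic, independent and interalgebraic over $W_\alpha W_\beta W_\gamma$, which is impossible. As $a\ind W$, it follows that $\hat c\in\dcl(Wc)\setminus\acl(W)$. Since $\rk(c/W)=1$, this proves the lemma.
\end{proof}

Together with Theorem~\ref{thm:rank}(\ref{rank:one}), this shows that if $C\subsetneq A$ are closed, then $A$ has an element of rank one over $C$. Because the rank is finite, closed sets form a lattice under $A\cap B$ and $A\vee B=\acl(AB)$.

\begin{proposition}\label{prop:distributive}
Any closed sets $A$ and $B$ satisfy $A\ind_{A\cap B}B$, and the lattice of closed sets is distributive.
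\end{proposition}
\begin{proof}
Put $C=A\cap B$ and use induction on $\rk(A/C)$. If $A\ne C$, take $u\in A$ of rank one over $C$. Then $u\ind_C B$. If $A\cap\acl(Bu)$ contained an element of rank one over $Cu$, Lemma~\ref{lem:descend} would make it interalgebraic over $Cu$ with an element of $B$. That element would lie in $A\cap B=C$, which is absurd. So $A\cap\acl(Bu)=\acl(Cu)$. By induction $A\ind_{Cu}B$, and hence $A\ind_C B$.

It follows that $\rk(A\vee B)+\rk(A\cap B)=\rk(A)+\rk(B)$, so the lattice is modular. If it is not distributive, there are distinct closed sets $X,Y,Z$ such that all pairs have the same intersection $O$ and the same join. Take $u\in X$ of rank one over $O$. By Lemma~\ref{lem:descend}, $u$ is interalgebraic over $Z$ with some $v\in Y$, and $\rk(v/O)=\rk(v/Z)=1$. Lemma~\ref{lem:trivial} gives $u\in\acl(Ov)\subseteq Y$, a contradiction.
\end{proof}

Let $C$ be finite or closed. A \emph{node over $C$} is a join-irreducible element of the lattice of closed sets containing $C$, other than the least one. Let $\Nod_C(A)$ be the set of nodes contained in $\acl(CA)$. It is finite for finite $A$, and it generates $\acl(CA)$ over $C$. Proposition~\ref{prop:distributive} gives
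\begin{equation}\label{eq:nodes}
\begin{gathered}
\Nod_C(AB)=\Nod_C(A)\cup\Nod_C(B),\\
A\ind_{CE}B\iff\Nod_C(A)\cap\Nod_C(B)\subseteq\Nod_C(E).
\end{gathered}
\end{equation}
In particular, a tuple which is independent from each of several sets is independent from their union. We will use this without comment.

\section{Independent vertices}\label{sec:indep}
From now on $\str M$ is order-free. In this section we change the type of a tuple over one vertex and study the changes that this forces over other, independent, vertices.

\subsection{Clones}
\begin{lemma}\label{lem:clone}
For every finite $C$ and real tuple $d$ there is a type $r$ over $C$ with the following property. For every finite $W\ind_C d$ there are conjugates $d_i$, $i\in\mathbb Z$, of $d=d_0$ over $CW$ which are independent over $C$ and such that $(d_i,d_j)$ realises $r$ for all $i<j$.
\end{lemma}
\begin{proof}
For a single $W$ such a type exists by extension, Ramsey's theorem and compactness. There are finitely many candidates for $r$. If each failed for some $W$, then all would fail for the union of these sets.
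\end{proof}

We call $r$ a \emph{clone type}. The reverse of a clone type is again a clone type.

A triple $(C,d,D)$ is \emph{admissible} if $C$ is finite, $d$ is a real tuple, $D$ is a possibly infinite real set, $d\ind_C D$ and $C\subseteq\dcl(dD)$. An automorphism which fixes $D$ and sends one conjugate of $d$ over $CD$ to another then fixes $C$. So binarity applies to these conjugates also for types over $CD$.

\begin{lemma}\label{lem:paths}
Let $(C,d,D)$ be admissible. Join two conjugates of $d$ over $CD$ if they realise a given clone type $r$ in some order. Then two conjugates are connected if and only if they have the same strong type over $CD$. For $D=\emptyset$ the ``if'' part holds without the assumption $C\subseteq\dcl(d)$.
\end{lemma}
\begin{proof}
First let $D$ be finite and take the sequence $(d_i)$ for $W=D$. The component of $d$ is an imaginary in $\dcl(CDd_0)\cap\dcl(CDd_1)\subseteq\acl(CD)$. This proves the ``if'' part. By binarity all edges are conjugate over $CD$, and two of the $d_i$ have the same strong type. This proves the converse.

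Binarity also shows that the distance of two conjugates in the graph depends only on the type of the pair. So the diameters of the components are bounded independently of $D$, and the case of infinite $D$ follows by compactness.
\end{proof}

\subsection{Decay of changes}
Fix an admissible triple $(C,d,D)$ and let $p$ be the strong type of $d$ over $CD$. A \emph{configuration} is a finite set $P$ of vertices which are non-algebraic and independent over $CD$. A \emph{pattern} on $P$ is a function $a\mapsto\tp(d',a)$, where $d'$ realises $p$ and $d'\ind_C P$. The types that occur at $a$ in patterns are the \emph{values} at $a$.

\begin{definition}
For values $u,u'$ at $a$, write $u\to_0u'$ if $u=u'$. Write $u\to_{n+1}u'$ if for every configuration $P\ni a$ and every pattern $\varphi$ on $P$ with $\varphi(a)=u$ there is a pattern $\psi$ on $P$ with $\psi(a)=u'$ and $\varphi(b)\to_n\psi(b)$ for all $b\in P\setminus\{a\}$.
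\end{definition}

By induction on $n$, these relations are reflexive and transitive. It is essential that the bound in the next proposition does not depend on $D$.

\begin{proposition}\label{prop:decay}
There is $N$, depending only on $C$ and on the length $k$ of $d$, such that $u\to_Nu'$ for any two values $u,u'$ at the same vertex.
\end{proposition}
\begin{proof}
Let $N$ be the number of pairs consisting of a type of $2k+1$ vertices over $C$ and a set of types of $k+1$ vertices. By Lemma~\ref{lem:paths}, extension and transitivity of $\to_N$, we may assume that $u=\tp(d,a)$ and $u'=\tp(d',a)$, where $dd'\ind_C a$ and $(d,d')$ realises a clone type $r$.

Call $d''$ a \emph{neighbour} if $d''\equiv_{CD}d$ and $(d,d'')$ realises $r$. All neighbours realise $p$, and they are conjugate over $CDd$. Write $\varphi(b)=\tp(d,b)$. Suppose that $u\not\to_Nu'$.

\smallskip
\emph{A tree of obstacles.} Let $b\notin\acl(CD)$ be a vertex with $b\ind_C d$. For each value $v$ and each $n<N$ with $\varphi(b)\not\to_{n+1}v$, some configuration witnesses this with the pattern $\varphi$. The union of independent conjugates of these configurations over $CDdb$ is a configuration $P(b)$ which witnesses all these statements at once.

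Build a tree $T$ of depth $N$ with root $a$, in which the children of an inner vertex $b$ are the other vertices of $P(b)$. Choose each \emph{block} $P(b)$ independent from the earlier ones over $CDdb$. Then $T$ is a configuration.

A labelling of $T$ by values is \emph{good} if on each block it is the pattern of some neighbour. The labelling $\varphi$ is good by Lemma~\ref{lem:clone} and compactness. Applying extension block by block, we find a good labelling $\lambda$ with $\lambda(a)=u'$. Choose one for which $Z=\{b:\lambda(b)\neq\varphi(b)\}$ is minimal.

We now replace the blocks, from the root downwards, by conjugates over $CDd$, so that the single neighbour $d'$ has the pattern $\lambda$ on all of $T$. This is possible because, by binarity, the type of a neighbour over $CDdb$ is determined by its value at $b$. Extension keeps $T$ a configuration independent from $dd'$.

\smallskip
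\emph{An implication.} By the choice of the blocks there is a branch $a=a_0,\dots,a_N$ with $\varphi(a_i)\not\to_{N-i}\lambda(a_i)$. It lies in $Z$. Let $T_i$ be $T$ without the proper descendants of $a_i$. Let $\T_i$ be the set of values taken at $a_i$ by those good labellings of $T_i$ which have the value $u'$ at $a$ and agree with $\varphi$ outside $Z$. Clearly $\lambda(a_i)\in\T_i$. Moreover $\varphi(a_i)\notin\T_i$, since otherwise we could continue the labelling by $\varphi$ and contradict the minimality of $Z$.

By the choice of $N$ there are $i<j$ with $a_i\equiv_{Cdd'}a_j$ and $\T_i=\T_j$. Denote this set by $\T$ and put $W=D\cup(T\setminus Z)$, so that $d'\equiv_Wd$. Every $d''\equiv_{dW}d'$ with $d''\ind_Ca_ia_j$ satisfies
\begin{equation}\label{eq:wire}
\tp(d'',a_i)\in\T\ \Longrightarrow\ \tp(d'',a_j)\in\T.
\end{equation}
Indeed, we may assume that $d''\ind_CT$. A labelling of $T_i$ witnessing the left side can then be continued to $T_j$ by the pattern of $d''$.

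By compactness \eqref{eq:wire} remains true when $W$ is replaced by a suitable finite subset $W_0$. Enlarge $W_0$ within $W$ so that $C\subseteq\dcl(dW_0)$ and $\Nod_C(a_i)\cap\Nod_C(a_j)\subseteq\Nod_C(W_0)$.

\smallskip
\emph{Closing a cycle.} By Lemma~\ref{lem:cycle} there are $b_0=a_i,\ b_1=a_j,\ b_2,\dots,b_m=b_0$ and sets $W_l$ with $(b_l,b_{l+1},W_l)\equiv_{Cdd'}(a_i,a_j,W_0)$ for $l<m$. Put $W^*=\bigcup W_l$. Binarity gives $d'\equiv_{W^*}d$.

For vertices $b,b'$ write $b\preceq b'$ if $\tp(d'',b)\in\T$ implies $\tp(d'',b')\in\T$ for every $d''\equiv_{dW^*}d'$ with $d''\ind_Cbb'$. This relation is definable over $dW^*$. It is transitive, because the middle vertex can be moved over $dW^*$ and the two outer vertices so as to be independent from $d''$. By \eqref{eq:wire} we have $b_0\preceq b_1\preceq\dots\preceq b_m=b_0$.

Thus $b_0$ and $b_1$ lie in the same class of the associated equivalence. By \eqref{eq:nodes} they are independent over $dW^*$, so this class is algebraic over $dW^*$. Hence there is a finite set $Y$ of conjugates of $b_0$ over $dW^*$ such that every conjugate is equivalent to a member of $Y$.

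Lemma~\ref{lem:clone} gives $d''\equiv_{CW^*Y}d$ such that $(d,d'')$ realises $r$. By binarity some automorphism $g$ fixing $dW^*$ sends $d'$ to $d''$. Then $\tp(d'',g(b_0))=\lambda(a_i)\in\T$, and so $\tp(d'',y)\in\T$ for some $y\in Y$. But $\tp(d'',y)=\tp(d,y)=\varphi(a_i)\notin\T$, a contradiction.
\end{proof}

\subsection{Equivalences with finitely many classes}
We now remove values one at a time. This is modelled on the dismantling of graphs and of relational structures, whose connection with the decay of boundary conditions is studied in~\cite{BW,LLT,BBDL}.

Let $w$ be a real tuple, let $C\subseteq\dcl(w)$ be finite, and let $O$ be an orbit of non-algebraic vertices over $C$. In this subsection $D=\emptyset$, configurations are subsets of $O$, and we allow the patterns of all conjugates of $w$ over $C$, whatever their strong type. Let $\V_0$ be the finite set of all values.

Given $\V_i$, suppose that there are distinct $v,v'\in\V_i$ such that, in every pattern with values in $\V_i$, changing any one occurrence of $v$ to $v'$ yields a pattern. Then we \emph{fold} $v$ to $v'$ and put $\V_{i+1}=\V_i\setminus\{v\}$. The process stops at some set $\V$. The composition of the folds is a map $\rho\colon\V_0\to\V$ which is the identity on $\V$ and sends patterns to patterns.

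\begin{lemma}\label{lem:invariant}
In a pattern with values in $\V$, vertices of the same strong type over $C$ have the same value. In particular, if vertices $a\ind_Ca'$ have the same strong type over $C$, then there is $w'\equiv_Cw$ with $w'\ind_Caa'$ and $a\equiv_{w'}a'$.
\end{lemma}
\begin{proof}
We first show by induction on $n$ that $u\in\V$ and $u\to_nu'$ imply $\rho(u')=u$. Here $\to_n$ is taken at any vertex $a\in O$ and for any strong type $p$ of a conjugate of $w$. Let $u\to_{n+1}u'$ and consider an occurrence of $u$ in a pattern $\varphi$ with values in $\V$. After applying an automorphism over $C$, the occurrence is at $a$ and the pattern comes from $p$. Take $\psi$ from the definition of $\to_{n+1}$. By induction $\rho\psi$ agrees with $\varphi$ except possibly at $a$, where it has the value $\rho(u')$. No further fold exists, so $\rho(u')=u$.

Now let $\tp(w',a)$ and $\tp(w',a')$ lie in $\V$, and let $g$ fix $\acl(C)$ and send $a'$ to $a$. Then $\tp(w',a')=\tp(g(w'),a)$, and $g(w')$ has the same strong type as $w'$. By Proposition~\ref{prop:decay} the two values are related by $\to_N$, so they are equal. For the last statement apply $\rho$ to any pattern on $\{a,a'\}$. (If $a$ is algebraic over $C$, then $a=a'$.)
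\end{proof}

\begin{lemma}\label{lem:strong}
Let $w$ be real and let $C\subseteq\dcl(w)$ be finite. Let $a,a'$ be vertices of the same strong type over $C$ with $aa'\ind_Cw$ and $a\equiv_wa'$. Then $a$ and $a'$ have the same strong type over $w$.
\end{lemma}
\begin{proof}
We may assume that $a\notin\acl(C)$ and, moving $a'$ over $\acl(w)$, that $a\ind_Ca'$. Use the construction above for the orbit of $a$. We prove the lemma for all triples $(w,a,a')$ with $v=\tp(w,a)\in\V_i$, by downward induction on $i$.

Suppose first that $v\in\V$. By Lemma~\ref{lem:paths}, $a$ and $a'$ are joined by a path for a clone type over $C$. Moving each inner vertex over its two neighbours, we make the path a configuration independent from $w$. Apply $\rho$ to the pattern of $w$ on the path. By Lemma~\ref{lem:invariant} we get $w'$ with the constant pattern $v$. By Lemma~\ref{lem:paths} for $(C,a,w')$, the vertices $a$ and $a'$ have the same strong type over $w'$. Finally, $(w',a,a')$ has the same type as $(w,a,a')$.

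Suppose now that $v$ is folded to $v'$. Put $O(w)=\{b:\tp(w,b)=v\}$. By binarity, whether two members of $O(w)$ have the same strong type over $w$ depends only on the type of the pair. Choose $Z\subseteq O(w)$ meeting each of these strong types, such that $Z\cup\{a,a'\}$ is a configuration independent from $w$ and $a,a'\notin Z$. Folding at $a$ and at $a'$ gives $w'$ with the value $v'$ at $a,a'$ and the value $v$ on $Z$.

By induction $a$ and $a'$ have the same strong type over $w'$. Lemma~\ref{lem:invariant}, for the base $w'$ and the tuple $w'Z$, gives $Z'\equiv_{w'}Z$ with $a\equiv_{w'Z'}a'$. By binarity some automorphism $g$ fixes $ww'Z'$ and sends $a$ to $a'$.

The set $Z'$ meets every strong type over $w'$ in $O(w')$, so $g$ preserves each of them. Take $z\in Z$ with the strong type of $a$ over $w$. Both $z$ and $g(z)$ lie in $O(w)\cap O(w')$. They have the same strong type over $w'$, and hence over $w$, since this is decided by the type of the pair. So $a$, $z$, $g(z)$ and $g(a)=a'$ all have the same strong type over $w$.
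\end{proof}

As a consequence, binarity extends to imaginaries in the following form.

\begin{proposition}\label{prop:binary}
Let $C$ be closed, and let each set $E_i$, $i\in I$, be either real or a closed superset of $C$. Let $d\equiv_Cd'$ be vertices such that $dd'\ind_CE_i$ and $d\equiv_{E_i}d'$ for all $i$. Then $d$ and $d'$ have the same type over $\acl(C\cup\bigcup E_i)$.
\end{proposition}
\begin{proof}
We may assume that $I$ and the real sets $E_i$ are finite and that $C$ is one of the $E_i$. By extension we may assume that $d\ind_Cd'$. For closed $E_i$, apply Lemma~\ref{lem:invariant} over a finite generating set of $E_i$. It gives a real tuple $w_i$ which defines this generating set and satisfies $w_i\ind_{E_i}dd'$ and $d\equiv_{w_i}d'$. For real $E_i$ put $w_i=E_i$. By binarity $d$ and $d'$ have the same type over the union of the $w_i$, and Lemma~\ref{lem:strong} applies.
\end{proof}

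\section{General configurations}\label{sec:general}
Vertices which are not independent share nodes, just as points of a metric space may share a ball. A change of the type over a node then affects everything above that node, so folds have to be defined with more care.

\subsection{Frames and folds}
Fix a closed set $C$ and a type $q_0$ of a vertex over $C$. In this section \emph{node} means a member of $\Nod_C(x)$ for some vertex $x$. Nodes are ordered by inclusion, and $\dn e$ is the set of nodes contained in $e$. Let $V(e)$ be the set of types $\tp(d/e)$, where $d$ realises $q_0$ and $d\ind_Ce$. There are constants $H$ and $K$ with $|\dn e|\leq H$ and $|V(e)|\leq K$ for all nodes $e$. For a set $F$ of nodes we write $\langle F\rangle=\acl(C\cup\bigcup F)$.

\begin{definition}
A \emph{base} $(D,q)$ consists of a down-closed set $D$ of nodes and the type $q$ over $\langle D\rangle$ of a realisation of $q_0$ which is independent from $\langle D\rangle$ over $C$.

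A \emph{frame} over this base is a down-closed set $F\supseteq D$ of nodes, together with linear orders on $F\setminus D$ and on each $V(e)$, $e\in F\setminus D$. It is \emph{finite} if $F\setminus D$ is finite. The \emph{height} of $e$ is $|\dn e\setminus D|$. An \emph{isomorphism} of frames is an elementary bijection $\langle F\rangle\to\langle F'\rangle$ which maps $C$ onto $C$ and $D$ onto $D$, and which preserves $q$ and the linear orders.

A \emph{solution} on $F$ is a function $e\mapsto\tp(d/e)$ on $F\setminus D$, where $d$ realises $q$ and $d\ind_C\langle F\rangle$.
\end{definition}

The linear orders serve only to make canonical choices. Solutions extend to larger frames. By Proposition~\ref{prop:binary}, a solution determines $\tp(d/\langle F\rangle)$. A rule which attaches some data to every node $e\in F\setminus D$ of every frame $F$ is \emph{local} if the data depend only on the subframe $D\cup\dn e$ and the rule commutes with isomorphisms.

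\begin{definition}
A \emph{palette} $(\V,\rho)$ is a local rule giving a retraction $\rho_e$ from the set of values taken by solutions at $e$ onto a subset $\V(e)$, such that $\rho$ sends solutions to solutions. A \emph{$\V$-solution} is a solution with values in the sets $\V(e)$. In the \emph{full} palette $\rho$ is the identity.

A \emph{fold} from $(\V,\rho)$ to a palette $(\V',\rho')$ is a local rule giving maps $f_{\pi,e}\colon\V(e)\to\V(e)$ for all $\pi\in\dn e\setminus D$, with the following properties.
\begin{enumerate}
\item If $\varphi$ is a $\V$-solution and $\pi$ is a node outside $D$, then replacing $\varphi(e)$ by $f_{\pi,e}(\varphi(e))$ for all $e\supseteq\pi$ gives a $\V$-solution. We say that the fold is \emph{applied at $\pi$}.
\item The map $\rho'_e$ is $\rho_e$ followed by the maps $f_{\pi,e}$, taken in the linear order of the frame.
\end{enumerate}
The fold has \emph{height} $j$ if $f_{\pi,e}$ is the identity unless $\pi$ has height $j$.
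\end{definition}

The rest of this section is devoted to the following contraction theorem.

\begin{theorem}\label{thm:contraction}
There is $L$, depending only on $C$ and $q_0$, such that over every base some sequence of at most $L$ folds leads from the full palette to a palette with $|\V(e)|=1$ for all $e$.
\end{theorem}

We call the resulting solution on a frame \emph{canonical}. We prove the theorem for frames in which all heights are at most $h$, by induction on $h\leq H$ and for all bases at once. The case $h=0$ is trivial. So fix $h\geq1$ and a base, and consider only frames with heights at most $h$.

Frames equipped with $\V$-solutions have the amalgamation property. Indeed, two solutions which agree on a common subframe $F_0$ may be realised by the same vertex $d$. We then place the two frames independently over $\langle F_0\rangle d$ and amalgamate the linear orders. By \eqref{eq:nodes} no new nodes arise. The usual chain construction therefore extends every frame with a $\V$-solution to a \emph{rich} one, meaning a pair $(F,\varphi)$ such that:
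\begin{enumerate}
\item[(R1)] every finite frame with a $\V$-solution which extends a finite subframe $(F_0,\varphi|_{F_0})$ embeds into $(F,\varphi)$ over $\langle F_0\rangle$;
\item[(R2)] every isomorphism of finite subframes which preserves $\varphi$ extends to an automorphism of $(F,\varphi)$.
\end{enumerate}

\subsection{Private and free pairs}
Let $(\V,\rho)$ be a palette and let $v,v'\in\V(e)$. We consider three conditions of the following form:
\begin{quote}
For every finite frame $F\ni e$ and every $\V$-solution $\varphi$ on $F$ with $\varphi(e)=v$, there is a $\V$-solution $\varphi'$ on $F$ with $\varphi'(e)=v'$ such that $(*)$ holds.
\end{quote}
\begin{itemize}
\item The pair $(v,v')$ is \emph{private} if $v\neq v'$ and $(*)$ says that $\varphi'$ agrees with $\varphi$ on all nodes not containing $e$.
\item It is \emph{$j$-free} if $(*)$ says that $\varphi'$ agrees with $\varphi$ on all nodes of height less than $j$.
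\item Let $e$ have height $j$. The pair lies in $Q^j_0$ if $v=v'$. It lies in $Q^j_{n+1}$ if $(*)$ says that $\varphi'$ agrees with $\varphi$ on all nodes of height less than $j$, and that $(\varphi(b),\varphi'(b))\in Q^j_n$ for all nodes $b\neq e$ of height $j$.
\end{itemize}
These notions are local. By compactness, each condition carries over to infinite frames.

\begin{lemma}\label{lem:fold}
For every palette and every $j$ there is a fold of height $j$ which removes one value from $\V(\pi)$ for each node $\pi$ of height $j$ that has a private pair.
\end{lemma}
\begin{proof}
Take one subframe $D\cup\dn\pi$ in each isomorphism class of such nodes, and let $(v,v')$ be the lexicographically least private pair at $\pi$. Let $(F,\varphi)$ be rich with $\varphi(\pi)=v$. Let $W$ consist of all nodes of $F$ which do not properly contain $\pi$.

Since the pair is private, some solution has the value $v'$ at $\pi$ and agrees with $\varphi$ on the rest of $W$. It determines a type $q'$ over $\langle W\rangle$. Over the base $(W,q')$ all heights in $F$ are at most $h-1$. So by induction $F$ has a canonical solution over this base. Together with $q'$ it gives a solution $\psi$ over $(D,q)$.

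An automorphism of $(F,\varphi)$ which stabilises $\pi$ also stabilises $W$. It fixes $v'$, because it preserves the order of $V(\pi)$. By Proposition~\ref{prop:binary} it preserves $q'$, and therefore it preserves $\psi$.

Now let $\pi_1\subseteq e$ be nodes of any frame, with $\pi_1$ in the class of $\pi$, and let $u\in\V(e)$. If the restriction of $u$ to $\pi_1$ does not correspond to $v$, put $f_{\pi_1,e}(u)=u$. Otherwise use (R1) to embed $D\cup\dn e$, with the solution given by $u$, into $(F,\varphi)$ so that $\pi_1$ goes to $\pi$. Let $f_{\pi_1,e}(u)$ be the value of $\rho\psi$ at the image of $e$, pulled back to $e$. By (R2) and the previous paragraph this does not depend on the embedding. All remaining maps of the fold are identities.

Embedding a whole finite frame into $(F,\varphi)$ shows that applying the fold at $\pi_1$ preserves $\V$-solutions. It replaces $v$ by $v'$ at $\pi_1$ and changes no other node of height $j$. So the maps $\rho'_e$ are retractions onto the values which restrict to none of the removed ones, and we obtain a palette.
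\end{proof}

Fix a finite set $c$ with $\acl(c)=C$. Let $N$ be given by Proposition~\ref{prop:decay} for $c$ and $k=1$.

\begin{lemma}\label{lem:ranking}
Every $j$-free pair at a node of height $j$ lies in $Q^j_N$.
\end{lemma}
\begin{proof}
Let $(v,v')$ be such a pair at $e$, and let $(F,\varphi)$ be rich with $\varphi(e)=v$. Let $W$ consist of $D$ and the nodes of $F$ of height less than $j$. Let $d$ realise $\varphi$. Let $d'\ind_Cd$ realise a solution which has the value $v'$ at $e$ and agrees with $\varphi$ on $W$.

We replace nodes by real tuples. For each $b\in W\cup\{C\}$, Lemma~\ref{lem:invariant} gives a real tuple $w_b$ with $c\subseteq\dcl(w_b)$, $b\subseteq\acl(w_b)$ and $d\equiv_{w_b}d'$. For each node $b$ of height $j$, choose a vertex $x_b$ with $b\subseteq\acl(Cx_b)$. By extension, each $w_b$ and $x_b$ can be chosen independent over $b$ from $\langle F\rangle dd'$ and from all earlier choices.

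Put $W^+=\bigcup w_b$. The triple $(c,d,W^+)$ is admissible, and finite sets of the $x_b$ are configurations for it. By Proposition~\ref{prop:binary}, $d$ and $d'$ have the same strong type over $W^+$, and each value $u$ at $x_b$ determines a value $[u]$ at $b$.

We claim that $\tp(d,x_b)\to_nu$ implies $(\varphi(b),\rho[u])\in Q_n^j$. This is clear for $n=0$. For the step from $n$ to $n+1$, it suffices by (R1) to verify the definition for the restriction of $\varphi$ to a finite subframe $F_1\ni b$. Apply the definition of $\to_{n+1}$ to the vertices $x_{b'}$, where $b'\in F_1$ has height $j$. Realise the resulting pattern by a vertex independent from $\langle F_1\rangle$. This vertex gives a solution on $F_1$ which agrees with $\varphi$ on $W$. By induction, its image under $\rho$ is as required.

Proposition~\ref{prop:decay} gives $\tp(d,x_e)\to_N\tp(d',x_e)$, and the lemma follows.
\end{proof}

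\subsection{The contraction}
A palette $(\U,\tau)$ \emph{absorbs} a pair $(v,v')$ at $e$ if $v\notin\U(e)$ or $\tau(v')=v$. Further folds preserve this property.

\begin{lemma}\label{lem:absorb}
For $1\leq j\leq h+1$ there is $\ell_j$, independent of the base, with the following property. From every palette $(\V,\rho)$, at most $\ell_j$ folds of heights at least $j$ lead to a palette which absorbs all $j$-free pairs of $(\V,\rho)$.
\end{lemma}
\begin{proof}
We use downward induction on $j$, starting with $\ell_{h+1}=0$. Throughout, $Q_n=Q_n^j$ refers to the initial palette $(\V,\rho)$.

Suppose that we have reached a palette $(\U,\tau)$ which absorbs $Q_{n-1}$. Apply the induction hypothesis to it and obtain $(\U',\tau')$. This changes nothing at heights up to $j$. We claim that if $(v,v')\in Q_n$ is a pair at $\pi$ which is not absorbed, then $(v,\tau(v'))$ is private for $(\U',\tau')$.

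Let $\varphi$ be a $\U'$-solution on a finite frame $F$ with $\varphi(\pi)=v$. Extend it to a $\U$-solution on a frame $F^*$ which is rich for $\U$. Take $\varphi'$ on $F^*$ from the definition of $Q_n$ and put $\psi=\tau\varphi'$. As $Q_{n-1}$ is absorbed, $\psi$ agrees with $\varphi$ on all nodes of height at most $j$ other than $\pi$.

Let $e\in F$ be a node not containing $\pi$. By amalgamation and (R1), every finite frame with a $\U$-solution taking the value $\varphi(e)$ at $e$ embeds into $(F^*,\varphi)$ over $D\cup\dn e$ so as to avoid $\pi$. Hence $(\varphi(e),\psi(e))$ is $(j+1)$-free for $\U$, and so $\tau'\psi(e)=\varphi(e)$. The solution $\tau'\psi$ proves the claim.

Now apply Lemma~\ref{lem:fold} at height $j$. Every node with an unabsorbed pair from $Q_n$ loses a value. After $K$ repetitions of the whole procedure, $Q_n$ is therefore absorbed. We do this for $n=1,\dots,N$ and again call the result $(\U,\tau)$. By Lemma~\ref{lem:ranking}, it absorbs all $j$-free pairs of $\V$ at nodes of height $j$.

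Finally let $(v,v')$ be a $j$-free pair of $\V$ at an arbitrary node $e$, with $v\in\U(e)$. Let $\varphi$ be a $\U$-solution on a finite frame $F$ with $\varphi(e)=v$. Extend it to a frame which is rich for $\V$, and take $\varphi'$ there from the definition of $j$-freeness. By (R1), the pair $(\varphi(b),\varphi'(b))$ is $j$-free for every $b\in F$ of height $j$. So $\tau\varphi'(b)=\varphi(b)$. This shows that $(v,\tau(v'))$ is $(j+1)$-free for $\U$, and one more use of the induction hypothesis absorbs $(v,v')$. We can take $\ell_j=NK(\ell_{j+1}+1)+\ell_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contraction}]
All pairs of the full palette are $1$-free. A palette which absorbs all of them has a single value at each node. So Lemma~\ref{lem:absorb} for $j=1$ completes the induction on $h$.
\end{proof}

\section{Acyclic amalgams}\label{sec:amalgams}

\subsection{Convex sets}
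A set $U$ of points of a graph is \emph{$k$-convex} if it contains every induced path of length at most $k$ whose ends are in $U$. This property passes to the intersection of $U$ with an induced subgraph. For $y\notin U$ let $U(y)$ be the set of neighbours of $y$ in $U$. For $s\geq1$ put $U_s=U\cup\{y\notin U:|U(y)|\geq s\}$.

\begin{lemma}\label{lem:convex}
Let $3\leq k<g$, and let $U$ be $k$-convex in a graph with no induced cycle of length between $4$ and $g$.
\begin{enumerate}
\item Each $U(y)$ is a clique. If $y,y'\notin U$ are adjacent, then one of $U(y)$, $U(y')$ contains the other.
\item Each $U_s$ is $(k-2)$-convex.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first statement is $2$-convexity. Points $z\in U(y)\setminus U(y')$ and $z'\in U(y')\setminus U(y)$ would make $z,y,y',z'$ an induced path or an induced $4$-cycle.

(2) Otherwise there is an induced path $y_0,\dots,y_l$, $2\leq l\leq k-2$, with ends in $U_s$ and inner points outside $U_s$. If $y_0\notin U$, take $z\in U(y_0)\setminus U(y_1)$. It is adjacent to none of $y_1,\dots,y_l$, since its first neighbour among them would close a short induced cycle. So the path extends by $z$. Doing the same at the other end, we obtain an induced path which contradicts the $k$-convexity of $U$.
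\end{proof}

\subsection{Sections}
Fix real tuples $a_1,\dots,a_m$ of the same type. Put $B=\acl(a_1\dots a_m)$ and $C_0=\acl(\emptyset)$. For a closed set $E$ let $\hat E$ be the finite set of its elements lying in a fixed finite family of sorts, which includes the home sort. As $B$ has finitely many closed subsets, we can choose the sorts so that for each closed $E\subseteq B$ we have $E=\acl(\hat E)$, and the type of any vertex over $\hat E$ determines its type over $E$.

Let $L$ satisfy Theorem~\ref{thm:contraction} for $C_0$ and all of the finitely many types $q_0$. Put
\[R_t=2t(L+1)+1,\qquad g=R_{t_0}+3,\quad\text{where } t_0=|\Nod_\emptyset(B)|.\]
Let $S=\hat B$. Let $p_i$ be the restriction to $\widehat{\acl(a_1)}$ of an automorphism sending $a_1$ to $a_i$. Take $X$, $\gamma_i$ and $\Gamma$ from Theorem~\ref{thm:Otto}.

We call the sets $\gamma S$ \emph{cells}. Any two cells $\gamma S$ and $\gamma'S$ intersect in $\gamma\hat E$ for some closed $E\subseteq B$, and $\gamma'^{-1}\gamma$ is elementary on $\hat E$. Every $\gamma$ maps $\hat C_0$ onto itself.

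The \emph{nodes of $X$} are the sets $\gamma\hat E$ with $E\in\Nod_\emptyset(B)$. Two distinct nodes are \emph{adjacent} if they lie in a common cell. A join-irreducible $E$ is generated by a single element of $\hat E$, and a cell contains the node exactly when it contains the corresponding element. So every clique of nodes lies in a cell, and there is no induced cycle of nodes of length between $4$ and $g$.

\begin{definition}
A \emph{section} over a finite real set $D$ is a family of maps $f_\gamma$, $\gamma\in\Gamma$, from the cells $\gamma S$ to our model such that:
\begin{enumerate}
\item $f_\gamma\circ\gamma$ is elementary on $S$, and $f_\gamma$ is the identity on $\hat C_0$;
\item for all $\gamma,\gamma'$ some automorphism $\theta$ fixing $D$ pointwise satisfies $\theta\circ f_\gamma=f_{\gamma'}$ on $\gamma S\cap\gamma'S$.
\end{enumerate}
We call $\theta$ a \emph{transition}. A node $\sigma$ of $X$ is \emph{placed} if $f_\gamma(\sigma)\subseteq\acl(D)$ for some (equivalently, every) cell $\gamma S$ containing it.
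\end{definition}

A section over $\emptyset$ exists by the remarks above. Composing any $f_\gamma$ with an automorphism which fixes $D\hat C_0$ gives another section with the same placed nodes.

\begin{proposition}\label{prop:section}
There is a section in which every node of rank one is placed.
\end{proposition}
\begin{proof}
Take a section over $D$ and an unplaced node $e$ of rank one. It suffices to find a section over a larger set in which $e$ and all previously placed nodes are placed.

We may assume that the maps $f_\gamma$ with $e\subseteq\gamma S$ agree on $e$. Let $E$ be the algebraic closure of the common image. Choose a vertex $d$ with $E\subseteq\acl(d)$ and $d\ind_ED$. Since $E\ind D$, also $d\ind D$.

We shall find vertices $d_\gamma\equiv_{\acl(D)}d$, with $d_\gamma\equiv_{\acl(DE)}d$ if $e\subseteq\gamma S$, such that transitions satisfy
\begin{equation}\label{eq:goal}
\theta(d_\gamma)\equiv_{Df_{\gamma'}(Y)}d_{\gamma'},\qquad\text{where }Y=\gamma S\cap\gamma'S.
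\end{equation}
This is enough. Compose each $f_\gamma$ with an automorphism which sends $d_\gamma$ to $d$ and fixes $\acl(D)$, or $\acl(DE)$ if $e\subseteq\gamma S$. The result is the required section over $Dd$.

Types of vertices over the image of a set $\gamma\hat E'$, for closed $E'\subseteq B$, are identified between all cells containing this set by the maps $f_\gamma$. Fix a linear order on each of these finite sets of types, and a linear order on the nodes of $X$. All frames below carry the orders induced by these.

\smallskip
\emph{Cells containing $e$.} Apply Theorem~\ref{thm:contraction} with $C=E$, $q_0=\tp(d/E)$ and the base $(\Nod_E(D),\tp(d/\acl(DE)))$. A cell $\gamma S\supseteq e$ gives the frame $\Nod_E(Df_\gamma(\gamma S))$. Its nodes outside the base are the sets $\acl(Ef_\gamma(\sigma))$, where $\sigma\neq e$ is an unplaced node of the cell. Let $d_\gamma$ realise the canonical solution.

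A transition $\theta$ between two such cells fixes $D$ and $\hat E$. So it preserves $q_0$ and, by Proposition~\ref{prop:binary}, the base. It is therefore an isomorphism between the subframes given by $Y$. The canonical solution is local, so $\theta(d_\gamma)$ and $d_{\gamma'}$ have the same values on this subframe. Proposition~\ref{prop:binary} gives \eqref{eq:goal}.

\smallskip
\emph{The remaining cells.} From now on $C=C_0$ and $q_0=\tp(d/C_0)$. Let $\Omega$ be the set of unplaced nodes of $X$ which do not contain $e$. A \emph{face} is a down-closed subset of $\Omega$ which lies in a cell. Through this cell it gives a frame over the base $(\Nod_\emptyset(D),\tp(d/\acl(D)))$. As before, transitions are isomorphisms of these frames, so the solutions on a face do not depend on the cell. A \emph{partial solution} on a down-closed subset of $\Omega$ is an assignment of values which is a solution on every face contained in that subset.

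Let $U^0$ be the set of nodes in $\Omega$ adjacent to $e$. The vertices $d_\gamma$ chosen so far assign values to $U^0$, consistently by \eqref{eq:goal}. Every face in $U^0$ forms a clique with $e$, so it lies in a cell containing $e$. Hence we have a partial solution on $U^0$. Lemma~\ref{lem:convex}, applied to the $(g-1)$-convex set $\{e\}$, shows that $U^0$ is $R_{t_0}$-convex in $\Omega$.

For a face $a$ let $\Lambda(a)$ be the graph induced on those nodes of $\Omega\setminus a$ which are adjacent to all nodes of $a$.

\begin{claim}\label{claim:extend}
Suppose that every face containing $a$ has at most $t$ nodes outside $a$. Let $U$ be $R_t$-convex in $\Lambda(a)$, with $a\cup U$ down-closed. Then every partial solution on $a\cup U$ extends to $a\cup\Lambda(a)$.
\end{claim}

For $a=\emptyset$ the claim extends our partial solution to $\Omega$. For each cell not containing $e$, let $d_\gamma$ realise the resulting solution on this cell. If $e\not\subseteq Y$, then every node of $Y$ is placed or lies in $\Omega$. So \eqref{eq:goal} follows from Proposition~\ref{prop:binary}, and only the claim is left to prove.

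We use induction on $t$. If $t=0$, then $\Lambda(a)$ is empty. Let $t\geq1$. We first extend the partial solution to a wide neighbourhood of $U$, and then contract it inside this neighbourhood.

\smallskip
\emph{Extension.} Let $U$ be $k$-convex with $R_{t-1}+2\leq k\leq R_t$. Each $a\cup U_s$ is down-closed, since a node below $y$ lies in every cell containing $y$. For large $s$ we have $U_s=U$. We extend from $U_{s+1}$ to $U_s$.

Consider a set $b=U(y)$ of size $s$. By Lemma~\ref{lem:convex}, $a\cup b$ is a face, and $U_{s+1}\cap\Lambda(a\cup b)$ is $R_{t-1}$-convex in $\Lambda(a\cup b)$. The remaining nodes of $\Lambda(a\cup b)$ are exactly those $y'$ with $U(y')=b$. The induction hypothesis assigns values to them. Do this for each such $b$.

A face in $a\cup U_s$ which contains a node $y$ with $U(y)=b$ lies in $a\cup b\cup\Lambda(a\cup b)$, by Lemma~\ref{lem:convex}(1). So the result is a partial solution. In the end we reach $U_1$, which consists of $U$ and its neighbours and is $(k-2)$-convex. Repeating this $L+1$ times, we extend the partial solution to the set $U^*$ of all nodes at distance at most $L+1$ from $U$ in $\Lambda(a)$.

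\smallskip
\emph{Contraction.} For this step, adjust the maps $f_\gamma$ of the cells containing $a$ over $D$ so that they agree on the nodes of $a$. Add the images of these nodes, with their given values, to the base. Take the folds provided by Theorem~\ref{thm:contraction} for the enlarged base, padded by trivial folds so that there are $L$ of them. Let $\V_0,\dots,\V_L$ be the palettes. Transitions between these cells preserve the enlarged base by Proposition~\ref{prop:binary}. By locality, the folds and the canonical values are thus well defined on $\Lambda(a)$.

For $i=1,\dots,L$ in turn, apply the $i$-th fold at all nodes of $U^*$ whose distance from $U$ is at least $i$, in the fixed linear order. Consider a face in $a\cup U^*$ which contains $a$ and a node treated at stage $i$. If $i\geq2$, then all its nodes outside $a$ were treated at stage $i-1$. So, by induction on $i$, the face carries a $\V_{i-1}$-solution when stage $i$ begins. Hence all the applications are legitimate, and we keep a partial solution. The values on $a\cup U$ do not change, because this set is down-closed.

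A node at distance $L+1$ from $U$ now has its canonical value, since all nodes of $\Lambda(a)$ below it were treated at stage $L$. Give the canonical value also to each node of $\Lambda(a)\setminus U^*$. If a face contains such a node, then all its nodes outside $a$ have distance at least $L+1$ from $U$. The face therefore carries the canonical solution. This proves Claim~\ref{claim:extend} and the proposition.
\end{proof}

\subsection{Proof of the main result}
For a finitely supported probability measure $\mu$ on $\Aut(\str M)$ and a tuple $a$ in $\str M$, let $\mu a$ be the distribution of the image of $a$. We write $\|\cdot\|$ for the total variation distance.

\begin{theorem}\label{thm:merge}
Let $\str M$ be an order-free homogeneous structure in a finite binary language. For all real tuples $a_1,\dots,a_m$ of the same type and every $\varepsilon>0$, there is a finitely supported probability measure $\mu$ on $\Aut(\str M)$ with $\|\mu a_i-\mu a_j\|\leq\varepsilon$ for all $i,j$.
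\end{theorem}
\begin{proof}
We use induction on $n=\rk(a_1)$, for all structures at once. If $n=0$, the orbit of $a_1$ is finite. Then we average over representatives of the finitely many permutations induced on it.

Let $n\geq1$, and take a section over $D$ from Proposition~\ref{prop:section}. As it is a finite object, we may assume that it lies in $\str M$ and its imaginaries. Choose $\alpha_\gamma\in\Aut(\str M)$ extending $f_\gamma\circ\gamma$. Since $\gamma a_i=\gamma\gamma_ia_1$ in $X$, we have
\begin{equation}\label{eq:balance}
\alpha_\gamma(a_i)\equiv_D\alpha_{\gamma\gamma_i}(a_1).
\end{equation}
The set $\acl(a_i)$ contains a node of rank one, and all its copies are placed. So $\rk(\alpha_\gamma(a_i)/D)<n$.

Naming the vertices of $D$ by unary predicates gives again an order-free homogeneous structure in a finite binary language. Hence the induction hypothesis applies to each type over $D$ realised among the tuples $\alpha_\gamma(a_i)$. Treat these types one after another. Each time, apply the hypothesis to all the finitely many images of the tuples of that type under the measure built so far, and convolve. Convolution does not increase the distances already achieved. We obtain a finitely supported measure $\nu$ with $\|\nu b-\nu b'\|\leq\varepsilon/2$ for any two of the tuples $\alpha_\gamma(a_i)$ such that $b\equiv_Db'$.

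Let $\mu$ be the distribution of $\beta\circ\alpha_\gamma$, where $\beta$ has distribution $\nu$ and $\gamma\in\Gamma$ is uniform and independent of $\beta$. The element $\gamma\gamma_i$ is also uniform. So \eqref{eq:balance} gives
\[
\|\mu a_i-\mu a_1\|\leq\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\bigl\|\nu\,\alpha_\gamma(a_i)-\nu\,\alpha_{\gamma\gamma_i}(a_1)\bigr\|\leq\frac\varepsilon2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\str A$ and $\str B$ be finite substructures of $\str M$, and let $\varepsilon>0$. After enumerating $\str A$, its embeddings into $\str B$ become tuples $a_1,\dots,a_m$ of the same type. Take $\mu$ from Theorem~\ref{thm:merge}, and let $\str C$ be the union of the images of $\str B$ under the support of $\mu$. The measure induced by $\mu$ on $\Emb(\str B,\str C)$ witnesses the convex Ramsey property for all colourings at once. Amenability follows by Theorem~\ref{thm:Moore}.
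\end{proof}

\section{Conclusion}\label{sec:conclusion}
Theorem~\ref{thm:main} gives the convex Ramsey property. We have not proved that every order-free binary homogeneous structure has a precompact Ramsey expansion, which would be the full counterpart of Theorem~\ref{thm:HKN}. The averaging enters only in Theorem~\ref{thm:merge}, while the proof of Proposition~\ref{prop:section} uses just the acyclicity of the amalgam and the way its cells overlap. This suggests looking for $g$-acyclic amalgams which are Ramsey for colourings of arbitrary closed substructures. For edges of graphs and of linear hypergraphs, amalgams of this kind are provided by the girth Ramsey theorem of Reiher and R\"odl~\cite{RR}.

Two further questions seem natural. Does every homogeneous metric space with finitely many distances have EPPA? Does every homogeneous structure in a finite binary language have an $\omega$-categorical expansion with an amenable automorphism group? For the second question, Section~\ref{sec:acl} applies without change. Order-freeness is needed at a single place, namely to close the cycle in the proof of Proposition~\ref{prop:decay}.

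\end{document}
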